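\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{context}[theorem]{Context}

\newcommand{\gA}{{\mathfrak A}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{{\restriction}}

\usepackage[hidelinks]{hyperref}

\begin{document}

\title[Indiscernibles in stable definable structures]
{A short proof of the existence of indiscernibles\\
in stable definable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that for a stable $\kappa$-Suslin structure there is
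$\xi<\kappa^+$ such that sequences of length $\lambda^{+\xi}$ have
indiscernible subsequences of cardinality $\lambda$. We give a short proof,
by pressing down and counting types. It gives $\xi=2$, which in general is
best possible, and it does not use the Suslin assumption.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The Aim}

\begin{question}\label{q}
Suppose that a single structure is stable, with no assumption on its first
order theory. How long must a sequence in it be to have a large
indiscernible subsequence?
\end{question}

For definable structures on the reals, Shelah \cite{Sh849} introduced a
notion of stability, recalled in \ref{stable}, and gave the following
answer as his main theorem. A \emph{$\kappa$-candidate} is a pair
$(\gA,\Delta)$ consisting of a $\kappa$-Suslin structure and a countable
set of formulas defining $\kappa$-Suslin relations in it. The standing
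conventions on $\Delta$ are in \ref{context}.

\begin{theorem}[{\cite[3.8]{Sh849}}]\label{old}
Let $(\gA,\Delta)$ be a $\mu$-stable $\kappa$-candidate, for instance an
$\aleph_0$-stable one. There is $\xi<\kappa^+$ with the following property.
Whenever $\lambda\ge\mu$, $m<\omega$ and $A\subseteq\gA$ has cardinality
at most $\lambda$, every sequence of $m$-tuples from $\gA$ of length
$\lambda^{+\xi}$ has a subsequence of cardinality $\lambda$ which is
$\Delta$-indiscernible over $A$.
\end{theorem}

The proof in \cite{Sh849}, the only earlier one known to us, has three
ingredients. The first is a lemma on end-extension indiscernibility
(1.7 and 1.10 there). The second is the construction of a perfect set of
types from the Suslin representations (2.4 there). The third is the
undefinability of well ordering in $\mathbb L_{\kappa^+,\aleph_0}$, which
makes $\xi$ independent of $\lambda$ and $A$. We replace these by one
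direct argument, which proves more:
\begin{enumerate}
\item[$\boxplus$] in any $\mu$-stable structure, definable or not, every
sequence of length $\lambda^{++}$, where $\lambda\ge\mu$, is indiscernible
on a stationary set.
\end{enumerate}

\subsection{The Content of the Paper}

In \S1 we give the definitions and restate stability in terms of types.
In \S2 we prove $\boxplus$, and with it \ref{old}.

The idea is as follows. To almost every index $\delta$ we attach types
$p^\delta_0,p^\delta_1,\dots$, where $p^\delta_n$ predicts the type of $n$
terms of the sequence beginning with $\bar a_\delta$. Any set of indices
making the same predictions is indiscernible. Fodor's lemma confines the
predictions to a set of $\lambda$ types, but this still seems to leave
$\lambda^{\aleph_0}$ possible sequences of predictions. So fix
$\beta<\lambda^{++}$ and realize each of these $\lambda$ types over the
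first $\beta$ terms. For $\delta<\beta$, the whole sequence of predictions
can now be read from the type of $\bar a_\delta$ over one set of
cardinality $\le\lambda$. There are at most $\lambda$ such types.

The concluding \S3 is not needed for the proof. Shelah asks in the
introduction of \cite{Sh849} whether the given sequence can be taken as
short as the required subsequence. For $\aleph_0$-stable structures we see
that it can at $\aleph_2,\aleph_3$ and many other cardinals, and that in
general it cannot at $\aleph_1$.

\subsection{Comments on Earlier Work}

Extraction of indiscernibles from stability goes back to Morley \cite{Mo}.
Combining Fodor's lemma with a count of types is Shelah's method for stable
theories, see \cite{Shc}. For work inside a fixed model see
\cite[Ch.~V.A]{Shh} and Grossberg--Lessmann \cite{GL}. The usual passage
from end-extension indiscernibility to full indiscernibility is through
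non-splitting; see Hanson \cite{Ha} and Watson \cite{Wa} for recent
versions of higher arity. We use neither non-splitting nor the failure of
an order property.

The closest argument to ours is that of \cite[1.7]{Sh849}, which treats one
arity at a time. From it we take the idea of pressing down on definitions
of types along a chain of elementary submodels. Claim \ref{def} is also
essentially in \cite[1.6, 3.3]{Sh849}, and we prove it here. The recursion
for $p^\delta_n$ imitates the familiar product of types which describes a
Morley sequence. What we add is the count in Step 3 of the proof of
\ref{main}, which handles all arities together.

Besides the L\"owenheim--Skolem theorem, we quote only the following facts
about a regular $\theta\ge\aleph_2$, see \cite[Ch.~8]{J}. The ordinals of
cofinality $\aleph_1$ form a stationary subset of $\theta$. A union of
fewer than $\theta$ non-stationary sets is non-stationary. A regressive
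function on a stationary set is constant on a stationary subset (Fodor).

\section{Stability and types}

\begin{context}\label{context}
$\gA$ is a structure with countable vocabulary and $\mu$ is an infinite
cardinal. $\Delta$ is a countable set of formulas, each with finitely many
free variables, given together with the relations they define in $\gA$.
A \emph{$\Delta$-pair} is a pair
$(\varphi_0(\bar x,\bar y),\varphi_1(\bar x,\bar y))$ of members of
$\Delta$ with no common solution in $\gA$. We assume:
\begin{enumerate}
\item[(a)] $\Delta$ is closed under negation, or at least: whenever
$\varphi\in\Delta$ fails at $(\bar a,\bar b)$, there is a $\Delta$-pair
$(\varphi,\psi)$ such that $\psi$ holds at $(\bar a,\bar b)$;
\item[(b)] $\Delta$ is closed under permutations of the variables.
\end{enumerate}
\end{context}

These are hypotheses (a) and (b) of \cite[1.7]{Sh849}. They are not
repeated in the statement of \cite[3.8]{Sh849}, but its proof uses them
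through 1.7. Theorem \ref{old} can fail if either is omitted, see
\ref{closure}.

\begin{definition}
1) For a finite tuple $\bar a$ from $\gA$ and $B\subseteq\gA$ let
\[
\tp(\bar a/B)=\{\varphi(\bar x,\bar b):\varphi(\bar x,\bar y)\in\Delta,\
\bar b\text{ is from }B,\ \gA\models\varphi[\bar a,\bar b]\}.
\]

\noindent
2) If $p$ is a set of $\Delta$-formulas in $\bar x$ with parameters,
$p\rest B$ is the set of its members with parameters from $B$. We say that
$\bar a$ \emph{realizes $p$ over $B$} when $\tp(\bar a/B)=p\rest B$. This
is preserved when $B$ is decreased. The tuple $\bar x$ is regarded as part
of $p$.

\noindent
3) For a set $S$ of ordinals, $\langle\bar a_\alpha:\alpha\in S\rangle$ is
\emph{$\Delta$-indiscernible over $A$} when
$\tp(\bar a_{\alpha_1}\dots\bar a_{\alpha_n}/A)$, for
$\alpha_1<\dots<\alpha_n$ in $S$, depends only on $n$.
\end{definition}

By \ref{context}(b), parameters can be moved into the tuple:

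\begin{observation}\label{move}
If $\tp(\bar a/C)=\tp(\bar a'/C)$, $B\subseteq C$ and $\bar c$ is from $C$,
then $\tp(\bar a\bar c/B)=\tp(\bar a'\bar c/B)$ and
$\tp(\bar c\bar a/B)=\tp(\bar c\bar a'/B)$.
\end{observation}

Below, $\chi$ is a large enough regular cardinal and $<^*$ is a well
ordering of $\cH(\chi)$. A \emph{submodel} means an
$N\prec(\cH(\chi),\in,<^*)$ with $(\gA,\Delta)\in N$ and
$\mu+1\subseteq N$.

\begin{definition}[{\cite[1.4(2),(2A)]{Sh849}}]\label{stable}
$(\gA,\Delta)$ is \emph{$\mu$-stable} when for each submodel $N$ of
cardinality $\mu$ and each finite tuple $\bar a$ from $\gA$ there is a
function $\mathbf c\in N$ as follows. It assigns a value
$\mathbf c(\varphi_0,\varphi_1,\bar b)\in\{0,1\}$ to each $\Delta$-pair
$(\varphi_0(\bar x,\bar y),\varphi_1(\bar x,\bar y))$ and tuple $\bar b$
from $\gA$, where $\bar x,\bar y$ have the lengths of $\bar a,\bar b$, and
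\[
\bar b\in N\text{ and }\gA\models\varphi_\ell[\bar a,\bar b]
\quad\Longrightarrow\quad \mathbf c(\varphi_0,\varphi_1,\bar b)=\ell .
\]
\end{definition}

\begin{claim}\label{def}
Assume that $(\gA,\Delta)$ is $\mu$-stable.

\noindent
1) If $N$ is a submodel of any cardinality, then every finite tuple
$\bar a$ from $\gA$ realizes some $p\in N$ over $N\cap\gA$.

\noindent
2) For $B\subseteq\gA$ there are at most $|B|+\mu$ types $\tp(\bar a/B)$.
\end{claim}

\begin{proof}
1) If $|N|=\mu$, take $\mathbf c$ as in \ref{stable} and let
\[
p=\{\varphi(\bar x,\bar b):\varphi\in\Delta\text{ and }
\mathbf c(\varphi,\psi,\bar b)=0
\text{ for every $\Delta$-pair }(\varphi,\psi)\}.
\]
Then $p\in N$, and $p$ is as required by \ref{context}(a).

Suppose the assertion fails for a larger $N$. For each set of formulas
$p\in N$ choose a formula $g(p)\in N$ which lies in exactly one of $p$ and
$\tp(\bar a/\gA)$. Then the assertion also fails for a submodel $N'\prec N$
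of cardinality $\mu$ closed under $g$, a contradiction.

2) Apply (1) to a submodel $N\supseteq B$ of cardinality $|B|+\mu$.
\end{proof}

\section{Existence of indiscernibles}

\begin{theorem}\label{main}
Assume that $(\gA,\Delta)$ is $\mu$-stable, $\lambda\ge\mu$ and
$\theta=\lambda^{++}$. Let $m<\omega$, let $\bar a_\alpha\in{}^m\gA$ for
$\alpha<\theta$, and let $A\subseteq\gA$ have cardinality $<\theta$. Then
$\langle\bar a_\alpha:\alpha\in S\rangle$ is $\Delta$-indiscernible over
$A$ for some stationary $S\subseteq\theta$.
\end{theorem}

\begin{proof}
For $\alpha\le\theta$ let $A_\alpha$ consist of $A$ and the entries of all
$\bar a_\beta$ with $\beta<\alpha$. A \emph{limit type} is a set of
$\Delta$-formulas with parameters from $A_\theta$ which, for each
$\alpha<\theta$, is realized over $A_\alpha$ by some tuple from $\gA$.

Choose an increasing continuous chain $\langle N_\alpha:\alpha<\theta\rangle$
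of submodels of cardinality $<\theta$ such that
$\langle A_\alpha:\alpha\le\theta\rangle\in N_0$ and
$\alpha\cup A_\alpha\subseteq N_\alpha$. Since $N_\delta\cap\theta=\delta$
on a club, the set
\[
S_0=\{\delta<\theta:N_\delta\cap\theta=\delta\text{ and }
\cf(\delta)=\aleph_1\}
\]
is stationary.

\medskip\noindent
\underline{Step 1}: Choosing the predictions.

Let $\delta\in S_0$. Then
\begin{enumerate}
\item[$\boxplus_1$] every finite tuple $\bar d$ from $\gA$ realizes over
$A_\delta$ some limit type $p\in N_\delta$.
\end{enumerate}
Indeed, take $p\in N_\delta$ from \ref{def}(1) and replace it by
$p\rest A_\theta\in N_\delta$. If $p$ were not a limit type, the least
$\alpha$ such that $p$ is not realized over $A_\alpha$ would belong to
$N_\delta\cap\theta=\delta$. But $\bar d$ realizes $p$ over $A_\delta$.

We define limit types $p^\delta_n\in N_\delta$ in $mn$ variables by
recursion on $n$. Let $p^\delta_0$ be the type of the empty tuple over
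$A_\theta$; it does not depend on $\delta$. Given $p^\delta_n$, choose
$\bar c$ realizing it over $A_{\delta+1}$, and get $p^\delta_{n+1}$ by
applying $\boxplus_1$ to $\bar a_\delta\bar c$. By \ref{move},
$\tp(\bar a_\delta\bar c/A_\delta)$ does not depend on the choice of
$\bar c$. Hence
\begin{enumerate}
\item[$\boxplus_2$] whenever $\bar c$ realizes $p^\delta_n$ over
$A_{\delta+1}$, the tuple $\bar a_\delta\bar c$ realizes $p^\delta_{n+1}$
over $A_\delta$.
\end{enumerate}
Write $\bar p^\delta=\langle p^\delta_n:n<\omega\rangle$.

\medskip\noindent
\underline{Step 2}: Pressing down.

For $\delta\in S_0$, as $\cf(\delta)=\aleph_1$, all the $p^\delta_n$ lie in
one $N_\gamma$ with $\gamma<\delta$. By Fodor's lemma the same $\gamma$
serves for stationarily many $\delta$. Write $N_\gamma$ as the union of an
increasing chain of length $\lambda^+$ of sets of cardinality $\le\lambda$.
Each countable subset of $N_\gamma$ is included in one of these sets, and
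$\lambda^+<\theta$. So there is a stationary $S_1\subseteq S_0$ such that
\[
P=\{p^\delta_n:\delta\in S_1,\ n<\omega\}
\]
has cardinality $\le\lambda$.

Choose $B\subseteq A_\theta$ of cardinality $\le\lambda$ such that distinct
members of $P$ have distinct restrictions to $B$; one formula suffices for
each two members. Removing an initial segment of $S_1$, we may assume that
$B\subseteq A_\delta$ for all $\delta\in S_1$.

\medskip\noindent
\underline{Step 3}: Counting.

\begin{enumerate}
\item[$\boxplus_3$] There are at most $\lambda$ different sequences
$\bar p^\delta$ with $\delta\in S_1$.
\end{enumerate}
Otherwise, as $\lambda^+<\theta$, there is $\beta<\theta$ such that
$\lambda^+$ different sequences occur already for $\delta\in S_1\cap\beta$.
For each $p\in P$ choose $\bar c_p$ realizing $p$ over $A_\beta$. Let $C$
consist of $B$ and the entries of these tuples, so $|C|\le\lambda$. For
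$\delta\in S_1\cap\beta$ we have
$B\subseteq A_\delta\subseteq A_{\delta+1}\subseteq A_\beta$, so
$\boxplus_2$ gives
\[
p^\delta_n=p\quad\Longrightarrow\quad
p^\delta_{n+1}\rest B=\tp(\bar a_\delta\bar c_p/B).
\]
Thus, by \ref{move}, $\tp(\bar a_\delta/C)$ and $p^\delta_n$ determine
$p^\delta_{n+1}\rest B$, which determines $p^\delta_{n+1}$ by the choice of
$B$. By induction on $n$, the type $\tp(\bar a_\delta/C)$ determines the
whole sequence $\bar p^\delta$. But by \ref{def}(2) there are at most
$\lambda$ types over $C$, a contradiction.

\medskip\noindent
\underline{Step 4}: Indiscernibility.

By $\boxplus_3$ there is a stationary $S\subseteq S_1$ on which
$\bar p^\delta$ has a constant value $\langle p_n:n<\omega\rangle$. Let
$\delta_1<\dots<\delta_n$ be in $S$. Start with the empty tuple and apply
$\boxplus_2$ successively at $\delta_n,\delta_{n-1},\dots,\delta_1$. We find
that $\bar a_{\delta_i}\dots\bar a_{\delta_n}$ realizes $p_{n-i+1}$ over
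$A_{\delta_i}$ for $i=n,\dots,1$. In particular
$\tp(\bar a_{\delta_1}\dots\bar a_{\delta_n}/A)=p_n\rest A$, which depends
only on $n$.
\end{proof}

\begin{conclusion}\label{two}
Theorem \ref{old} holds with $\xi=2$.
\end{conclusion}

\begin{proof}
Take a subset of cardinality $\lambda$ of the set $S$ given by \ref{main}.
\end{proof}

\section{Concluding Remarks}

The same proof applies to other lengths.

\begin{claim}
The conclusion of \ref{main} holds for every regular $\theta>\mu^+$ which
is not the successor of a cardinal of cofinality $\aleph_0$.
\end{claim}

\begin{proof}
We only need Step 2 to provide a stationary $S_1$ and a cardinal
$\lambda\ge\mu$ with $|P|\le\lambda$ and $\lambda^+<\theta$. If $\theta$ is
a limit cardinal, take $\lambda=|N_\gamma|$. Otherwise $\theta=\nu^+$ with
$\nu>\mu$ and $\cf(\nu)>\aleph_0$. Write $N_\gamma$ as the union of an
increasing chain of length $\cf(\nu)$ of sets of cardinality $<\nu$. As
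before we get $S_1$ with $|P|<\nu$, and we take $\lambda=|P|+\mu$.
\end{proof}

In \ref{two} we cannot replace $2$ by $1$. The next example shows this for
$\kappa=\aleph_1$ and $\lambda=\mu=\aleph_0$. We do not know whether
$\xi=1$ always suffices when $\kappa=\aleph_0$.

\begin{example}
Let $\gA$ consist of distinct reals $r_\alpha\in{}^\omega2$ for
$\alpha<\omega_1$, with the order $<$ of their indices and the relations
\[
R_n(u_0,\dots,u_n)\iff u_0<\dots<u_n\text{ and }u_0(n)=1\qquad(n<\omega).
\]
Let $\Delta$ consist of the atomic formulas and their negations. This is an
$\aleph_1$-candidate, as any set of at most $\aleph_1$ reals is
$\aleph_1$-Suslin. The sequence $\langle r_\alpha:\alpha<\omega_1\rangle$
has no infinite indiscernible subsequence, since the first two terms of one
would agree at every $n$.

To check $\aleph_0$-stability, let $N$ be a countable submodel and $\bar a$
a $k$-tuple. Consider the following finite data, which belong to $N$: the
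positions and values of the entries of $\bar a$ lying in $N$, the order
pattern of $\bar a$, and the first $k$ digits of each entry. As $N\cap\gA$
is an initial segment of $\gA$, these data give the order pattern of
$\bar a\bar b$ for each $\bar b\in N$. If $u_0<\dots<u_n$ are entries of
$\bar a\bar b$, then either $u_0\in N$, or all the $u_i$ are entries of
$\bar a$ and $n<k$. In both cases $u_0(n)$ can be read from $\bar b$ and
the data. This rule for evaluating formulas at $(\bar a,\bar b)$ belongs to
$N$, and it gives the required $\mathbf c$.
\end{example}

Lastly, both clauses of \ref{context} are needed for \ref{old} itself.

\begin{example}\label{closure}
Assume $2^{\aleph_0}\ge\aleph_{\omega_1}$, and let $\kappa=\mu=\aleph_0$ and
$\lambda=\aleph_1$. For each $\xi<\kappa^+$ there are $\lambda^{+\xi}$
distinct reals. In each of the following Borel structures the demand in
\ref{stable} holds, but no uncountable sequence of distinct elements is
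indiscernible.

\noindent
1) (Without clause (a).) Take $(\mathbb R,\le)$ with the formulas
$x_i\le x_j$. There are no $\Delta$-pairs, so \ref{stable} holds vacuously.
An indiscernible sequence of distinct reals is strictly monotone, and so,
being indexed by ordinals, it is countable.

\noindent
2) (Without clause (b), so that a $k$-tuple is always substituted for
$x_0,\dots,x_{k-1}$.) On ${}^\omega2$ let $Q_n(x_0,\dots,x_n)$ mean
$x_n(n)=1$, and let $\Delta$ consist of these formulas and their negations.
The type of a $k$-tuple $\bar a$ over all of $\gA$ is definable from
$\langle a_n(n):n<k\rangle$, so it belongs to every submodel, and
\ref{stable} holds. If $\langle b_i:i<\omega+2\rangle$ is indiscernible,
then comparing $Q_n(b_0,\dots,b_{n-1},b_\omega)$ with
$Q_n(b_0,\dots,b_{n-1},b_{\omega+1})$ for all $n$ gives
$b_\omega=b_{\omega+1}$.
\end{example}

\end{document}
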